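\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\cHom}{\mathcal{H}om}

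\title{Non-commutative crepant resolutions\\ of cones over alcoved polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Gorenstein toric singularity over any alcoved polytope,
in any dimension, has a non-commutative crepant resolution.
\end{abstract}

\section{Introduction}\label{sc:introduction}

A {\em non-commutative crepant resolution} (NCCR) of a normal Gorenstein
domain $R$ is an algebra $\End_R(N)$, with $N$ a non-zero reflexive module,
which has finite global dimension and is maximal Cohen--Macaulay over $R$
\cite{VdB2}. A lattice polytope $P\subset\bR^n$ defines a Gorenstein toric
ring $R_P$ of dimension $n+1$, whose fan consists of the faces of the cone
over $P\times\{1\}$. Van den Bergh conjectured that $R_P$ always has an NCCR
\cite[Conjecture 3.7]{VdB3}.

For polygons the conjecture is a theorem about dimer models. A cancellative
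dimer model with characteristic polygon $P$ gives an NCCR of $R_P$
\cite{Br,IU}, and Beil, Ishii and Ueda \cite{BIU} showed that such a model
can be found inside any dimer model whose characteristic polygon is $P$.
The module $N$ is then a sum of modules of rank one. In dimension four there
are already toric rings with no NCCR of this kind \cite{SV2}, so the general
case requires other methods.

In higher dimensions, the conjecture is known for simplices, for polytopes
with $n+2$ vertices \cite{VdB2,To,MS}, and for quasi-symmetric torus
representations \cite{SV1}. There are further examples in \cite{SV2,SV3,HN},
including some Segre products and Hibi rings. See the introduction of
\cite{HN} for a recent list.

An {\em alcoved polytope} \cite{LP1} is a non-empty polytope in $\bR^n$
defined by inequalities of the form
$$
 x_i-x_j\le c_{ij},\qquad 0\le i,j\le n,\qquad c_{ij}\in\bZ,
$$
where $x_0=0$. Our main result settles the conjecture for all of them:

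\begin{theorem}\label{th:main}
If $P$ is an alcoved polytope, then the crepant resolution of $\Spec R_P$
given by the alcove triangulation has a tilting bundle, and $R_P$ has an NCCR.
\end{theorem}

There is no restriction on the dimension, the rank of the class group, or the
weights of the torus action. Up to lattice equivalence, alcoved polytopes
include order polytopes, Gelfand--Tsetlin polytopes, and all positroid
polytopes \cite[Theorem 2.1]{LP2}. Note that $R_P$ is the ring of the cone
dual to the one which gives the Ehrhart ring of $P$.

Theorem \ref{th:main} is a case of a combinatorial criterion. We call a
unimodular triangulation {\em cylindrical} if, roughly speaking, it projects
simplicially along a flag of coordinate subspaces and its non-vertical walls
extend to hyperplanes (Definition \ref{df:cylindrical}).

\begin{theorem}\label{th:cylindrical}
Let $X\to\Spec R_P$ be the crepant resolution given by a cylindrical
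triangulation of a lattice polytope $P$. Then $X$ has a tilting bundle $T$
with $\cO_X$ as a direct summand. The module $N=\Gamma(X,T)$ is maximal
Cohen--Macaulay, and $\End_{R_P}(N)$ is an NCCR derived equivalent to $X$.
\end{theorem}

The criterion also applies to the other classical root systems, at the cost of
a factor of two:

\begin{corollary}\label{cr:classical}
Let $P\subset\bR^n$ be an $n$-dimensional polytope defined by inequalities
$\pm x_i\pm x_j\le c$ with $c\in\bZ$, where $i=j$ is allowed. Then $2P$ is a
lattice polytope and $R_{2P}$ has an NCCR.
\end{corollary}

Every dimer model, cancellative or not, gives examples as well:

\begin{corollary}\label{cr:matchings}
Let $P$ be the convex hull of the perfect matchings of a dimer model which
have a given height change. If $P$ is non-empty, then $R_P$ has an NCCR.
\end{corollary}

We do not prove the conjecture in general. Most polytopes have no cylindrical
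triangulation, since the images of their faces under a projection cross at
points outside the lattice.

The proof does not produce a strong collection of line bundles. We look
instead for a sequence of line bundles in which each term has no higher
self-extensions {\em in the quotient by the earlier terms}. The passage from
such a sequence to a tilting bundle is a form of silting reduction
\cite{AI,IY,LVY}, and our test for local freeness is close to that of Bakhtary
\cite[Theorem 3.1]{Ba}. Adding line bundles one at a time goes back to
\cite{VdB1,TU}, and cylindrical triangulations are instances of the chimney
construction in \cite{HPPS}. The new step is an induction on the dimension
which works for every category whose sheaf of endomorphisms is built from nef
line bundles. This class is stable under projecting $P$ and under cutting $P$
by a hyperplane.

This paper is organized as follows:
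In Section \ref{sc:polytopes}, we describe the effect of a projection and of a
cut on line bundles. In Section \ref{sc:tilting}, we define connective
sequences and obtain tilting bundles from them. In Section \ref{sc:cuts}, we
construct connective sequences and prove the results stated above.

\section{Polytopes and line bundles}\label{sc:polytopes}

We work over $\mathbb{C}$. We write $D(X)$ for the derived $\infty$-category of
quasi-coherent sheaves on $X$, and all functors between such categories are
derived. A polytope is regarded as a full-dimensional polytope in its affine
span.

The ring $R_P$ has a basis $\chi^m$ indexed by the integral affine functions
$m$ which are non-negative on $P$. A unimodular triangulation $\cT$ of $P$
gives a smooth toric variety $X$ with $\omega_X\cong\cO_X$, which is proper and
birational over $\Spec R_P$. It has an affine chart $U_\sigma$ for each simplex
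$\sigma$.

Every line bundle on $X$ is of the form $\cO(\psi)$, where $\psi$ is a function
on $P$ which is affine on simplices and integral at vertices. The sections of
$\cO(\psi)$ on $U_\sigma$ are spanned by the $\chi^m$ with $m+\psi\ge0$ on
$\sigma$. If $\psi$ is convex, then $\cO(\psi)$ is nef and has no higher
cohomology, by the Demazure vanishing theorem \cite[Theorem 9.2.3]{CLS}.

Write a point of $\bR^n$ as $(x,y)\in\bR^{n-1}\times\bR$ and put $p(x,y)=x$.
An $(n-1)$-simplex is {\em vertical} if $p$ is not injective on it.

\begin{definition}\label{df:cylindrical}
The triangulation of a point is {\em cylindrical}. For $n>0$, a unimodular
triangulation $\cT$ of $P\subset\bR^n$ is {\em cylindrical} if
\begin{itemize}
\item the images of its simplices under $p$ are the simplices of a cylindrical
triangulation $\cT'$ of $P'=p(P)$, and
\item the hyperplane spanned by a non-vertical $(n-1)$-simplex of $\cT$ does not
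meet the interior of any $n$-simplex of $\cT$.
\end{itemize}
Such a hyperplane is called a {\em cut} if it meets the interior of $P$.
\end{definition}

By induction on $n$, the restriction of a cylindrical triangulation to a convex
union of $n$-simplices is cylindrical.

Fix a cylindrical triangulation with $n>0$, and let $\pi\colon X\to X'$ be the
toric morphism induced by $p$. An $n$-simplex lying over an $(n-1)$-simplex
$\tau$ of $\cT'$ has exactly one vertical edge. Hence there are affine
functions $h_0\le\dots\le h_s$ on $\tau$ such that the $n$-simplices over
$\tau$ are
\begin{equation}\label{eq:stack}
 \{(x,y)\mid x\in\tau,\ h_{a-1}(x)\le y\le h_a(x)\},\qquad a=1,\dots,s.
\end{equation}
The $h_a$ are integral since $\tau$ is unimodular, and the graphs of
$h_1,\dots,h_{s-1}$ span cuts. In particular, {\em $\pi$ is affine if there is
no cut}.

The variety $X$ is projective over $\Spec R_P$. Indeed, take a strictly convex
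function for $\cT'$, pull it back to $P$, and add $\max(y-h(x),0)$ for each cut
$y=h(x)$. The result is strictly convex across every interior wall of $\cT$.

\begin{definition}
Let $\cN(X)$ be the smallest full subcategory of $D(X)$ which contains
$\cO(\psi)$ for every convex $\psi$ and is closed under colimits and
extensions.
\end{definition}

The subcategory $\cN(X)$ is closed under the shift $[1]$ and under direct
summands. It is closed under tensor products, since a sum of convex functions
is convex. Its objects have no cohomology in positive degrees.

\begin{lemma}\label{lm:projection}
One has $\pi_*\cN(X)\subset\cN(X')$.
\end{lemma}

\begin{proof}
Since $\pi_*$ preserves colimits, it suffices to treat $\cO(\psi)$ for convex
$\psi$. The polytopes $P\cap p^{-1}(\tau)$ are convex, so the higher direct
images vanish. For $j\in\bZ$, put
$$
 \psi_j(x)=\min\{\psi(x,y)+jy\mid (x,y)\in P\}.
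$$
This is a convex function on $P'$. The derivative of $\psi+jy$ in $y$ is
constant on each simplex \eqref{eq:stack} and is non-decreasing in $a$. The
minimum is therefore attained on the graph of one $h_a$ for all $x\in\tau$, so
that $\psi_j$ is integral and affine on $\tau$.

For an integral affine function $m$ of $x$, the monomial $\chi^{m+jy}$ is a
section of $\cO(\psi)$ on $\pi^{-1}(U_\tau)$ exactly when $m+\psi_j\ge0$ on
$\tau$. Hence $\pi_*\cO(\psi)=\bigoplus_{j\in\bZ}\cO(\psi_j)$.
\end{proof}

Now let $H=\{y=h(x)\}$ be a cut, and put $P_\pm=P\cap\{\pm(y-h)\ge0\}$. Both
halves carry cylindrical triangulations. We write $X_\pm\subset X$ and
$X'_\pm\subset X'$ for the open subsets given by $P_\pm$ and $p(P_\pm)$.
Restriction sends $\cN(X)$ into $\cN(X_\pm)$. Put
$$
 M=\cO\bigl(\max(y-h,0)\bigr).
$$
The sections $s_+=\chi^{h-y}$ and $s_-=\chi^0$ of $M$ are non-zero exactly on
$X_+$ and $X_-$ respectively. They have no common zero, and give an exact
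sequence
\begin{equation}\label{eq:koszul}
 0\to M^{-1}\to\cO_X^{\oplus2}\to M\to0.
\end{equation}

\begin{lemma}\label{lm:cut}
The following hold for a cut:
\begin{enumerate}
\item[(i)] If $B\in\cN(X)$, then $M\otimes B$ and $M^{-1}\otimes B[1]$ belong to
$\cN(X)$.
\item[(ii)] The morphism $X_+\cap X_-\to X'$ is affine.
\item[(iii)] Every line bundle on $X_+$ extends to a line bundle on $X$ whose
restriction to $X_-$ is pulled back from $X'$. The same is true with the signs
exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
The function defining $M$ is convex, and $M^{-1}\otimes B[1]$ is the cone of
$B^{\oplus2}\to M\otimes B$ by \eqref{eq:koszul}. This proves (i).

For a simplex $\tau$ of $\cT'$, the set $H\cap P\cap p^{-1}(\tau)$ is a convex
subcomplex which $p$ embeds simplicially in $\tau$. It is therefore a single
simplex or empty, and the preimage of $U_\tau$ in $X_+\cap X_-$ is affine. This
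proves (ii).

Given $\psi$ on $P_+$, choose an integral function $\varphi$ on the vertices of
$\cT'$ such that $\varphi(p(v))=\psi(v)$ for every vertex $v$ on $H$. This is
possible since $p$ is injective on $H$. Extending $\psi$ by $\varphi\circ p$ on
$P_-$ proves (iii).
\end{proof}

\section{Connective sequences and tilting bundles}\label{sc:tilting}

Let $\cD$ be a presentable stable $\infty$-category. A set of compact objects
generates a localizing subcategory $\cA$, whose right orthogonal $\cA^\perp$ is
closed under colimits. The inclusion of $\cA^\perp$ has a left adjoint $Q$,
which we call the {\em projection}. It sends compact objects of $\cD$ to
compact objects of $\cA^\perp$, and the fiber of $F\to QF$ lies in $\cA$
(cf.~e.g.~\cite{Ne}).

\begin{definition}\label{df:connective}
Let $\cU\subset\cD$ be a full subcategory. Let $E_1,\dots,E_r$ be compact
objects, possibly zero, and let $Q_l$ be the projection to
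$\{E_1,\dots,E_l\}^\perp$. The sequence is {\em connective} with respect to
$\cU$ if it generates $\cD$ and, for every $l$, one has
$$
 Q_{l-1}E_l\in\cU
 \qquad\text{and}\qquad
 \Hom(E_l,Q_{l-1}E_l[i])=0\quad\text{for } i>0.
$$
\end{definition}

In a subcategory of $\cD$, connectivity is always taken with respect to the
intersection with $\cU$.

\begin{lemma}\label{lm:concatenation}
Let $E_1,\dots,E_r$ be compact objects of $\cD$, let $\cA$ be generated by
$E_1,\dots,E_a$, and let $Q$ be the projection to $\cA^\perp$. If
$E_1,\dots,E_a$ is connective in $\cA$ and $QE_{a+1},\dots,QE_r$ is connective
in $\cA^\perp$, then $E_1,\dots,E_r$ is connective in $\cD$.
\end{lemma}

\begin{proof}
For $l\le a$, the object $Q_{l-1}E_l$ can be computed in $\cA$. For $l>a$, the
functor $Q_{l-1}$ factors through $Q$, and $\Hom(E_l,F)=\Hom(QE_l,F)$ for
$F\in\cA^\perp$. An object orthogonal to all the $E_l$ lies in $\cA^\perp$, and
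is zero by the second assumption.
\end{proof}

A {\em tilting bundle} on $X$ is a vector bundle which generates $D(X)$ and has
no higher self-extensions.

\begin{proposition}\label{pr:tilting}
Let $X$ be a variety which is proper over an affine variety $\Spec R$, with
$H^i(X,\cO_X)=0$ for $i>0$. Let $L_1=\cO_X,L_2,\dots,L_r$ be line bundles.
Assume that both $(L_l)$ and $(L_l^{-1})$ are connective in $D(X)$ with respect
to $D^{\le0}(X)$. Then $X$ has a tilting bundle with $\cO_X$ as a direct
summand.
\end{proposition}

\begin{proof}
We construct perfect complexes $T_l$, each a summand of the next, such that
\begin{itemize}
\item $\thick(T_l)=\thick(L_1,\dots,L_l)$,
\item $\Hom(T_l,T_l[i])=0$ for $i>0$, and
\item $T_l$ and $T_l^\vee$ belong to $D^{\le0}(X)$.
\end{itemize}
The last condition says that $T_l$ is a vector bundle, so that $T_r$ is the
desired tilting bundle. Start with $T_1=\cO_X$. Suppose that $T=T_{l-1}$ is
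given, and put $V=L_l$. We will modify $V$ by objects of $\thick(T)$. The
groups $\Hom(T,V[i])$ and $\Hom(V,T[i])$ are finitely generated $R$-modules,
and almost all of them vanish.

Let $a$ be maximal with $\Hom(T,V[a])\ne0$. If $a>0$, generators of this module
give a map $T^{\oplus k}[-a]\to V$, and we replace $V$ by its cone. Then
$\Hom(T,V[i])=0$ for $i\ge a$. After finitely many steps this holds for all
$i>0$.

Next let $b$ be maximal with $\Hom(V,T[b])\ne0$. If $b>0$, generators give a
map $V\to T^{\oplus k}[b]$, and we replace $V$ by its fiber. Then
$\Hom(V,T[i])=0$ for $i\ge b$. The previous vanishing is preserved, since
$\Hom(T,T[b-1+i])=0$ for $i>0$. After finitely many steps we have
$$
 \Hom(T,V[i])=\Hom(V,T[i])=0\qquad\text{for } i>0.
$$

Let $Q$ be the projection to $T^\perp$. We have $QV\cong QL_l$ and a triangle
$$
 W\to V\to QL_l,\qquad W=\RHom(T,V)\otimes_{\RHom(T,T)}T.
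$$
Both $\RHom(T,T)$ and $\RHom(T,V)$ have cohomology in non-positive degrees.
Hence $W$ is obtained from $T$ by colimits. It follows that $W\in D^{\le0}(X)$,
and, since $V$ is compact, that $\Hom(V,W[i])=0$ for $i>0$. Connectivity of
$(L_l)$ gives $QL_l\in D^{\le0}(X)$ and
$$
 \Hom(V,QL_l[i])=\Hom(L_l,QL_l[i])=0\qquad\text{for } i>0.
$$
Thus $V\in D^{\le0}(X)$ and $\Hom(V,V[i])=0$ for $i>0$.

The dual $V^\vee$ is obtained from $L_l^{-1}$ by modifications with objects of
$\thick(T^\vee)$, and $\Hom(T^\vee,V^\vee[i])=\Hom(V,T[i])=0$ for $i>0$. The
same triangle for $T^\vee$ and $V^\vee$, together with connectivity of
$(L_l^{-1})$, shows that $V^\vee\in D^{\le0}(X)$. We can take $T_l=T\oplus V$.
\end{proof}

\section{Cuts and connective sequences}\label{sc:cuts}

Let $X$ be given by a cylindrical triangulation. An {\em $X$-linear category}
is a presentable stable $\infty$-category $\cD$ with an action of $D(X)$ which
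preserves colimits in each variable. For $E\in\cD$, we write
$\cHom_X(E,-)\colon\cD\to D(X)$ for the right adjoint of $-\otimes E$.

Since $X$ is smooth and quasi-projective, $D(X)$ is generated by line bundles,
and these are compact and invertible. It follows that, for compact $E$, the
functor $\cHom_X(E,-)$ preserves colimits and satisfies
$$
 \cHom_X(L\otimes E,V\otimes F)\cong L^{-1}\otimes V\otimes\cHom_X(E,F)
$$
for line bundles $L$ and all $V\in D(X)$. It also follows that a localizing
subcategory stable under line bundles is $X$-linear. An $X$-linear category is
$X'$-linear through $\pi^*$, with $\cHom_{X'}=\pi_*\cHom_X$.

\begin{definition}\label{df:triple}
A {\em nef triple} $(\cD,G,\cU)$ on $X$ consists of
\begin{itemize}
\item an $X$-linear category $\cD$,
\item a compact object $G$ whose twists by line bundles generate $\cD$, such
that $\cHom_X(G,G)\in\cN(X)$, and
\item a full subcategory $\cU$ which contains $G$ and is closed under colimits,
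extensions, and twists by line bundles.
\end{itemize}
\end{definition}

The example we need in the end is $(D(X),\cO_X,D^{\le0}(X))$. The other triples
appear as subquotients in the induction.

\begin{theorem}\label{th:connective}
There are line bundles $L_1=\cO_X,L_2,\dots,L_r$ on $X$ such that, for every
nef triple $(\cD,G,\cU)$ on $X$ and every $\epsilon=\pm1$, the sequence
$(L_l^\epsilon\otimes G)$ is connective in $\cD$ with respect to $\cU$.
\end{theorem}

For $n=0$ we have $X=\mathbb{A}^1$, and the sequence $(\cO_X)$ has this
property. From now on we assume that $n>0$ and that the theorem holds in
dimension $n-1$.

For a nef triple on $X$, we put $\cH(F)=\cHom_X(G,F)$. Note that $\cH(F)=0$
implies $F=0$. Let $\cA\subset\cD$ be generated by the twists of $G$ by line
bundles from $X'$, and let $Q$ be the projection to
$$
 \cC=\cA^\perp=\{F\in\cD\mid\pi_*\cH(F)=0\}.
$$
Both $\cA$ and $\cC$ are $X'$-linear, and $Q$ commutes with twists by line
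bundles from $X'$.

The next lemma is the key estimate. The line bundle $M^{-1}$ of a cut misses
$\cN(X)$ by one shift, and passing to $\cC$ makes up for exactly this shift.

\begin{lemma}\label{lm:key}
Let $M$ be the line bundle of a cut, and put $E=Q(M^\epsilon\otimes G)$ for
$\epsilon=\pm1$. Then $E\in\cU$ and $\cHom_{X'}(E,E)\in\cN(X')$.
\end{lemma}

\begin{proof}
Put $A=M^\epsilon\otimes G$ and $B=\pi_*\cH(G)$. Let $a=0$ if $\epsilon=1$, and
$a=1$ if $\epsilon=-1$. By Lemmas \ref{lm:projection} and \ref{lm:cut}(i), the
three objects
$$
 B=\cHom_{X'}(G,G)=\cHom_{X'}(A,A),\quad
 \cHom_{X'}(G,A)[a],\quad
 \cHom_{X'}(A,G)[1-a]
$$
belong to $\cN(X')$.

Starting from $A_0=A$, put $V_k=\cHom_{X'}(G,A_k)$ and define $A_{k+1}$ as the
cone of the evaluation map:
$$
 V_k\otimes G\to A_k\to A_{k+1}.
$$
Applying $\cHom_{X'}(G,-)$ gives a triangle $V_k\otimes B\to V_k\to V_{k+1}$,
whose first map has a section induced by the identity of $G$. Hence
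$V_k\to V_{k+1}$ is zero, and $V_{k+1}$ is a direct summand of
$V_k\otimes B[1]$. By induction, $V_k[a]\in\cN(X')$ for all $k$.

Since the transition maps of the $V_k$ vanish, the colimit of the $A_k$ lies in
$\cC$. It differs from $A$ by an object of $\cA$, and therefore equals $E$.

The cone of $A_k\to A_{k+1}$ is $V_k[1]\otimes G$. It lies in $\cU$ because
$V_k[1]\in\cN(X')$. As $A\in\cU$, we obtain $E\in\cU$. Moreover,
$$
 \cHom_{X'}(A,V_k[1]\otimes G)\cong V_k[a]\otimes\cHom_{X'}(A,G)[1-a]
$$
belongs to $\cN(X')$. Hence so does $\cHom_{X'}(A,A_k)$ for every $k$, and so
does the colimit $\cHom_{X'}(A,E)=\cHom_{X'}(E,E)$.
\end{proof}

Fix a cut, and let $j_\pm\colon X_\pm\to X$ be the inclusions. The sheaf
$\cO_\pm=j_{\pm*}\cO_{X_\pm}$ is the colimit of $\cO_X\to M\to M^2\to\cdots$,
where the maps are given by $s_\pm$. It is an idempotent algebra whose category
of modules is $D(X_\pm)$. The full subcategory
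$$
 \cD_\pm=\{F\in\cD\mid F\to\cO_\pm\otimes F\text{ is an isomorphism}\}
$$
is thus $X_\pm$-linear. Its inclusion preserves colimits and has the left
adjoint $\cO_\pm\otimes-$.

The object $G_\pm=\cO_\pm\otimes G$ is compact in $\cD_\pm$. It lies in $\cU$,
being a colimit of twists of $G$. For $F\in\cD_\pm$, adjunction gives
\begin{equation}\label{eq:restriction}
 j_{\pm*}\cHom_{X_\pm}(G_\pm,F)\cong\cH(F).
\end{equation}
In particular, $\cHom_{X_\pm}(G_\pm,G_\pm)\cong j_\pm^*\cH(G)\in\cN(X_\pm)$.
Line bundles on $X_\pm$ extend to $X$, so $(\cD_\pm,G_\pm,\cU\cap\cD_\pm)$ is a
nef triple on $X_\pm$.

Let $\cC_\pm$ and $Q_\pm$ be defined for this triple in the same way as $\cC$
and $Q$, using $X_\pm\to X'_\pm$. Push-forward from $X'_\pm$ to $X'$ kills no
non-zero object, so \eqref{eq:restriction} gives $\cC_\pm=\cC\cap\cD_\pm$.

\begin{lemma}\label{lm:splitting}
Let $E$ be as in Lemma \ref{lm:key}, and put
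$\cR=\{F\in\cC\mid\cHom_{X'}(E,F)=0\}$. Then $\cR=\cC_+\times\cC_-$, and the
projection $\cD\to\cR$ has the components $F\mapsto Q_\pm(\cO_\pm\otimes F)$.
\end{lemma}

\begin{proof}
An object $F\in\cD$ belongs to $\cR$ if and only if
$\pi_*(M^k\otimes\cH(F))=0$ for $k=0$ and $k=-\epsilon$. By \eqref{eq:koszul},
this is equivalent to the vanishing for all $k\in\bZ$. Hence $\cR$ is stable
under $M\otimes-$, and therefore under $\cO_\pm\otimes-$. Since $M$ is trivial
on $X_\pm$, we also have $\cR\cap\cD_\pm=\cC_\pm$.

Let $F\in\cR$, and put $F_0=\cO_+\otimes\cO_-\otimes F\in\cR$. The complex
$\cH(F_0)$ is pushed forward from $X_+\cap X_-$, and $\pi_*\cH(F_0)=0$. Lemma
\ref{lm:cut}(ii) implies $\cH(F_0)=0$, so that $F_0=0$. The Mayer--Vietoris
sequence
$$
 0\to\cO_X\to\cO_+\oplus\cO_-\to\cO_+\otimes\cO_-\to0
$$
now gives $F\cong(\cO_+\otimes F)\oplus(\cO_-\otimes F)$, with summands in
$\cC_+$ and $\cC_-$.

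If $F\in\cC_\pm$, then $\cO_\mp\otimes F=F_0=0$, so there are no morphisms from
$F$ to $\cD_\mp$. Thus $\cC_+$ and $\cC_-$ are mutually orthogonal. The last
assertion holds because $Q_\pm(\cO_\pm\otimes-)$ is left adjoint to the
inclusion $\cC_\pm\subset\cD$.
\end{proof}

\begin{proposition}\label{pr:remainder}
There are line bundles $K_1,\dots,K_t$ on $X$, with $t\ge0$, such that the
sequence $(Q(K_l^\epsilon\otimes G))$ is connective in $\cC$ for every nef
triple on $X$ and every $\epsilon=\pm1$.
\end{proposition}

\begin{proof}
We use induction on the number of $n$-simplices. If there is no cut, then $\pi$
is affine and $\cC=0$, so we can take $t=0$.

Otherwise fix a cut, and let $E$ be as in Lemma \ref{lm:key}. Let
$\cE\subset\cC$ be generated by the twists of $E$ by line bundles from $X'$.
By that lemma, $(\cE,E,\cU\cap\cE)$ is a nef triple on $X'$. Let $(L'_l)$ be
the sequence given by Theorem \ref{th:connective} for $X'$. Then the objects
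$$
 (L'_l)^\epsilon\otimes E
 \cong Q\bigl((\pi^*L'_l\otimes M)^\epsilon\otimes G\bigr)
$$
form a connective sequence in $\cE$. The right orthogonal of $\cE$ in $\cC$ is
$\cR=\cC_+\times\cC_-$ by Lemma \ref{lm:splitting}.

The halves $P_\pm$ have fewer $n$-simplices than $P$, so the proposition
provides sequences $(K^\pm_l)$ on $X_\pm$. Extend each $K^\pm_l$ to a line
bundle $\widetilde K^\pm_l$ on $X$ as in Lemma \ref{lm:cut}(iii). On the
opposite half it is pulled back from the base, so that
$Q_\mp((\widetilde K^\pm_l)^\epsilon\otimes G_\mp)=0$. By Lemma
\ref{lm:splitting}, the projection of
$(\widetilde K^\pm_l)^\epsilon\otimes G$ to $\cR$ is therefore
$$
 Q_\pm\bigl((K^\pm_l)^\epsilon\otimes G_\pm\bigr)\in\cC_\pm.
$$
These objects form connective sequences in $\cC_+$ and in $\cC_-$.

Two applications of Lemma \ref{lm:concatenation} show that the line bundles
$\pi^*L'_l\otimes M$, followed by the $\widetilde K^+_l$ and then by the
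$\widetilde K^-_l$, have the required property. They depend neither on the
triple nor on $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:connective}]
By Lemma \ref{lm:projection}, $(\cA,G,\cU\cap\cA)$ is a nef triple on $X'$.
Hence $((\pi^*L'_l)^\epsilon\otimes G)$ is connective in $\cA$, where $(L'_l)$
is the sequence for $X'$. Take the line bundles $\pi^*L'_l$ followed by those
of Proposition \ref{pr:remainder}, and apply Lemma \ref{lm:concatenation}.
\end{proof}

We can now prove the results of Section \ref{sc:introduction}.

\begin{proof}[Proof of Theorem \ref{th:cylindrical}]
Theorem \ref{th:connective} for the triple $(D(X),\cO_X,D^{\le0}(X))$ and
Proposition \ref{pr:tilting} give a tilting bundle $T$ with $\cO_X$ as a direct
summand. Put $R=R_P$ and $\Lambda=\End_X(T)$. For a tilting bundle on a smooth
variety which is projective over an affine variety, $\Lambda$ has finite global
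dimension and $\RHom(T,-)$ induces an equivalence
$D^b(\operatorname{coh}X)\cong D^b(\operatorname{mod}\Lambda)$
\cite[Theorem 7.6]{HV}.

Since $\omega_X\cong\cO_X$ and $\omega_R\cong R$, Grothendieck duality gives
$$
 \RHom_R(\Lambda,R)\cong\mathrm{R}\Gamma(X,T\otimes T^\vee),
$$
which is concentrated in degree zero. Hence $\Lambda$ is maximal
Cohen--Macaulay, and so is its direct summand $N=\Hom_X(\cO_X,T)$. The map
$\Lambda\to\End_R(N)$ is an isomorphism in codimension one, because
$X\to\Spec R$ is so. Both sides are reflexive, and the map is therefore an
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $P$ is not full-dimensional, then some defining inequality with $i\ne j$ is
an equality on $P$. We can use it to eliminate a variable, keeping $P$ alcoved.
So we may assume that $\dim P=n$. Then $P$ is a union of closed chambers of the
arrangement $\{x_i-x_j\in\bZ\}$, and these form the alcove triangulation.

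A chamber is given by a unit cube $a+[0,1]^n$ with $a\in\bZ^n$ and a total
ordering of the coordinates $t_i=x_i-a_i$. It is a unimodular simplex.
Forgetting $t_n$ maps it simplicially onto a chamber of the arrangement in
dimension $n-1$, and its facets span hyperplanes of the arrangement. By
induction on $n$, every convex finite union of chambers has a cylindrical
triangulation, and Theorem \ref{th:cylindrical} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:classical}]
The polytope $2P$ is a union of closed chambers of the arrangement consisting
of the hyperplanes $x_i\in\bZ$ and $x_i\pm x_j\in2\bZ$. On a unit cube, the
distances $t_i$ from $x_i$ to $2\bZ$ are integral affine coordinates, and the
chambers in this cube correspond to the total orderings of the $t_i$. The
argument for Theorem \ref{th:main} shows that this triangulation is
cylindrical.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:matchings}]
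Consider the cellular chain complex of the torus given by the dimer model, with
edges oriented from black to white. Fix a perfect matching $D_0$ with the given
height change, and a face $f_0$. For a real $2$-chain $x$ with $x_{f_0}=0$, put
$w=D_0+\partial x$. The map $x\mapsto w$ is injective. Since the first homology
of the torus is torsion-free, $w$ is integral exactly when $x$ is.

The condition $w\ge0$ consists of one inequality $x_{f'}-x_f\le D_0(e)$ for
each edge $e$, where $f$ and $f'$ are the faces on its two sides. The weights
$w$ add up to one at every node, so these inequalities define a bounded set,
which is an alcoved polytope. Its lattice points are the perfect matchings with
the same height change as $D_0$. As an alcoved polytope is the convex hull of
its lattice points, it is lattice equivalent to $P$, and Theorem \ref{th:main}
applies.
\end{proof}

\begin{thebibliography}{HPPS}

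\bibitem[AI]{AI} T.~Aihara and O.~Iyama, {\em Silting mutation in triangulated
categories}, J. Lond. Math. Soc. {\bf 85} (2012).

\bibitem[Ba]{Ba} P.~Bakhtary, {\em Tilting bundles on blowups along smooth
centers}, arXiv:2612.43269.

\bibitem[BIU]{BIU} C.~Beil, A.~Ishii and K.~Ueda, {\em Cancellativization of
dimer models}, arXiv preprint (2013).

\bibitem[Br]{Br} N.~Broomhead, {\em Dimer models and Calabi--Yau algebras},
Mem. Amer. Math. Soc. {\bf 215} (2012).

\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck, {\em Toric varieties},
Grad. Stud. Math. {\bf 124}, Amer. Math. Soc., 2011.

\bibitem[HPPS]{HPPS} C.~Haase, A.~Paffenholz, L.~Piechnik and F.~Santos,
{\em Existence of unimodular triangulations---positive results}, Mem. Amer.
Math. Soc. {\bf 270} (2021).

\bibitem[HN]{HN} N.~Hanihara and Y.~Nakajima, {\em Non-commutative crepant
resolutions via higher rank vector bundles}, arXiv:2611.35649.

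\bibitem[HV]{HV} L.~Hille and M.~Van den Bergh, {\em Fourier--Mukai
transforms}, Handbook of tilting theory, Cambridge Univ. Press, 2007.

\bibitem[IU]{IU} A.~Ishii and K.~Ueda, {\em Dimer models and the special McKay
correspondence}, Geom. Topol. {\bf 19} (2015).

\bibitem[IY]{IY} O.~Iyama and D.~Yang, {\em Silting reduction and Calabi--Yau
reduction of triangulated categories}, Trans. Amer. Math. Soc. {\bf 370}
(2018).

\bibitem[LP1]{LP1} T.~Lam and A.~Postnikov, {\em Alcoved polytopes I}, Discrete
Comput. Geom. {\bf 38} (2007).

\bibitem[LP2]{LP2} T.~Lam and A.~Postnikov, {\em Polypositroids},
arXiv:2010.07120.

\bibitem[LVY]{LVY} Q.~Liu, J.~Vit\'oria and D.~Yang, {\em Gluing silting
objects}, Nagoya Math. J. {\bf 216} (2014).

\bibitem[MS]{MS} A.~Malter and A.~Sheshmani, {\em Non-commutative crepant
resolutions for (almost) simplicial toric algebras}, arXiv:2602.21802.

\bibitem[Ne]{Ne} A.~Neeman, {\em The Grothendieck duality theorem via
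Bousfield's techniques and Brown representability}, J. Amer. Math. Soc.
{\bf 9} (1996).

\bibitem[SV1]{SV1} \v{S}.~\v{S}penko and M.~Van den Bergh, {\em Non-commutative
resolutions of quotient singularities for reductive groups}, Invent. Math.
{\bf 210} (2017).

\bibitem[SV2]{SV2} \v{S}.~\v{S}penko and M.~Van den Bergh, {\em Non-commutative
crepant resolutions for some toric singularities I}, arXiv:1701.05255.

\bibitem[SV3]{SV3} \v{S}.~\v{S}penko and M.~Van den Bergh, {\em Non-commutative
crepant resolutions for some toric singularities II}, arXiv:1707.08245.

\bibitem[TU]{TU} Y.~Toda and H.~Uehara, {\em Tilting generators via ample line
bundles}, Adv. Math. {\bf 223} (2010).

\bibitem[To]{To} R.~Tomonaga, {\em Non-commutative crepant resolutions of toric
singularities with divisor class group of rank one}, arXiv:2510.26252.

\bibitem[VdB1]{VdB1} M.~Van den Bergh, {\em Three-dimensional flops and
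noncommutative rings}, Duke Math. J. {\bf 122} (2004).

\bibitem[VdB2]{VdB2} M.~Van den Bergh, {\em Non-commutative crepant
resolutions}, The legacy of Niels Henrik Abel, Springer, 2004.

\bibitem[VdB3]{VdB3} M.~Van den Bergh, {\em Non-commutative crepant
resolutions, an overview}, arXiv:2207.09703.

\end{thebibliography}

\end{document}
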